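\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\cutmim}{\mathrm{cutmim}}
\newcommand{\heading}[1]{\medskip\noindent{\bf #1}}

\title{Decomposing Generalized Convex Graphs without a Support}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A support of a bipartite graph $G=(A,B,E)$ is a graph on $A$ in which the
neighbourhood of every $b\in B$ is connected. Bonomo-Braberman, Brettell,
Munaro and Paulusma proved that mim-width is bounded and quickly computable
when the support is (i) a cycle, or (ii) a tree of maximum degree at
most~$\Delta$ in which at most $t$ vertices have degree above~$2$, and that it
is unbounded when the support is a star or a comb. They treat (i) and (ii)
separately, each time starting with an algorithm that finds a support. We give
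one short, self-contained proof of (i) and (ii) in which no support is
computed. The decomposition is built from an arbitrary ordering of $A$, in time
independent of $t$ and $\Delta$, and its width is bounded by summing degrees.
The same count yields the known bounds of $2$ and $2+t(\Delta-2)$ on linear
mim-width. We also prove the result for stars and combs directly.
\end{abstract}

\section{Introduction}\label{s-intro}

To use a width parameter for solving problems on a graph class, two things are
needed: every graph in the class must have a decomposition of small width, and
we must be able to find one. For a class defined by some kind of
representation, the usual approach is to compute the representation and read
the decomposition off it. The proof then depends on a recognition algorithm,
which differs from class to class and may be more involved than the width bound
itself.

\heading{Our Focus.}
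We revisit the main results of Bonomo-Braberman, Brettell, Munaro and
Paulusma~\cite{BBMP} on the mim-width of generalized convex graphs. We show
that the recognition step can be left out: it is enough that a representation
exists.

\heading{Mim-width.}
Let $G$ be a graph, let $X\subseteq V(G)$ and write
$\overline{X}=V(G)\setminus X$. The edges between $X$ and $\overline{X}$ form a
bipartite graph $G[X,\overline{X}]$. A matching is {\it induced} in a graph if
no edge of that graph joins two different edges of the matching. We write
$\cutmim_G(X)$ for the largest size of an induced matching in
$G[X,\overline{X}]$.

A {\it branch decomposition} of $G$ is a tree $T$ of maximum degree at most~$3$
whose leaves are identified with the vertices of $G$. Deleting an edge of $T$
divides the leaves into two sets, which form a {\it cut} $(X,\overline{X})$
of~$T$. The {\it mim-width} of $T$ is the largest value of $\cutmim_G(X)$ over
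its cuts, and the {\it mim-width} of $G$ is the least mim-width of a branch
decomposition of~$G$~\cite{Va12}. If we only allow {\it linear} decompositions,
in which the non-leaves of $T$ lie on one path, we obtain {\it linear
mim-width}. If we only count those matchings of $G[X,\overline{X}]$ that are
induced in $G$ itself, we obtain {\it sim-width}~\cite{KKST17}, which is
therefore at most mim-width. A class has {\it bounded and quickly computable}
mim-width if some polynomial-time algorithm finds, for each of its graphs, a
branch decomposition of mim-width at most a constant.

\heading{Convex Graphs and Generalizations.}
A {\it support} of a bipartite graph $G=(A,B,E)$ is a graph $H$ with vertex set
$A$ such that $H[N_G(b)]$ is connected (or empty) for every $b\in B$. Graphs
with a support in a family ${\cal H}$ are called {\it ${\cal H}$-convex}. For
$t\geq 0$ and $\Delta\geq 2$, a {\it $(t,\Delta)$-graph} is a connected graph
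in which all degrees are at most $\Delta$ and at most $t$ degrees exceed~$2$.
If it is a tree, we call it a {\it $(t,\Delta)$-tree}. Note that cycles are
$(0,2)$-graphs. A {\it star} is a graph $K_{1,r}$, and a {\it comb} is obtained
from a path by attaching one leaf to each vertex. Taking for ${\cal H}$ the
paths, cycles, $(t,\Delta)$-trees, stars or combs gives the {\it convex},
{\it circular convex}, {\it $(t,\Delta)$-tree convex}, {\it star convex} or
{\it comb convex} graphs, respectively.

\heading{Known Results.}
Convex graphs have bounded and quickly computable mim-width, as shown by
Belmonte and Vatshelle~\cite{BV13}. The main results of~\cite{BBMP} determine
how far this extends.

\begin{theorem}[\cite{BBMP}]\label{t-1}
Circular convex graphs have bounded and quickly computable mim-width.
\end{theorem}

\begin{theorem}[\cite{BBMP}]\label{t-2}
For all fixed integers $t\geq 1$ and $\Delta\geq 3$, the $(t,\Delta)$-tree
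convex graphs have bounded and quickly computable mim-width.
\end{theorem}

\begin{theorem}[\cite{BBMP}]\label{t-3}
Mim-width is unbounded both on star convex graphs and on comb convex graphs.
\end{theorem}

\noindent
In~\cite{BBMP}, Theorem~\ref{t-1} is proved by computing a cycle support and
then showing, by a case analysis on arcs, that the linear mim-width is at
most~$2$. For Theorem~\ref{t-2}, a support is found by guessing its vertices of
degree above~$2$ and running the algorithm of Buchin et al.~\cite{BKM11} for
tree supports with degree constraints. This support is used to bound another
parameter, thinness, by $2+t(\Delta-2)$, and a result of Bonomo and de
Estrada~\cite{BE19} transfers the bound to linear mim-width. Theorem~\ref{t-3}
is deduced, even for sim-width, from the lower bound of Kang et
al.~\cite{KKST17} for grids.

Jaffke, Kwon and Telle~\cite{JKT21} gave a common bound for cycles and trees as
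part of their work on digraphs: if the support is a subdivision of $F$, then
the linear mim-width is at most $6|E(F)|$. Related bounds for intersection
graphs of connected subgraphs of such a subdivision are due to Fomin, Golovach
and Raymond~\cite{FGR20} and to Bonomo-Braberman et al.~\cite{BBKMP}. As far as
we know, all of these constructions start from a support or a representation.

\heading{Our Results.}
We prove Theorems~\ref{t-1}--\ref{t-3} from the definitions, without using any
earlier result. Theorems~\ref{t-1} and~\ref{t-2} are special cases of the
following statement.

\begin{theorem}\label{t-main}
There is an algorithm that takes a bipartite graph $G=(A,B,E)$ with $n$
vertices and $m$ edges and returns, in $O(n(n+m))$ time, a branch decomposition
$T$ with the following property. If some $(t,\Delta)$-graph is a support of
$G$, then $T$ has mim-width at most $6+3t(\Delta-2)$.
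\end{theorem}

\noindent
The algorithm is not told the support, nor $t$ or $\Delta$, and its only
subroutine is finding connected components. Its analysis rests on a single
counting lemma. Together they replace the two recognition algorithms, the case
analysis for cycles and the passage through thinness.

The decomposition of Theorem~\ref{t-main} need not be linear, and its width
bound is three times that of~\cite{BBMP}. However, the same lemma also gives
the bounds $2$ and $2+t(\Delta-2)$ on linear mim-width, both in one paragraph
(Theorem~\ref{t-lin}). We use~\cite{BKM11} only to compute these sharper
layouts, which Theorems~\ref{t-1}--\ref{t-3} do not need.

\heading{Algorithmic Consequences.}
Problems such as {\sc Dominating Set}, {\sc Induced Matching} and
{\sc Feedback Vertex Set} take polynomial time once a decomposition of bounded
mim-width is available~\cite{BV13,BK21,BTV13}. By Theorem~\ref{t-main}, for
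fixed $t$ and $\Delta$ they take polynomial time whenever the input has a
$(t,\Delta)$-graph as a support, even if this support is unknown and is neither
a cycle nor a tree.

\heading{Outline.}
Section~\ref{s-12} contains the proof of Theorem~\ref{t-main}, and hence of
Theorems~\ref{t-1} and~\ref{t-2}. Section~\ref{s-3} contains the proof of
Theorem~\ref{t-3}, for sim-width. We recover the bounds on linear mim-width and
thinness in Section~\ref{s-refined} and conclude in Section~\ref{s-final}.

\heading{Preliminaries.}
Graphs are finite and simple, and graphs to be decomposed have at least two
vertices. As in~\cite{BBMP}, a bipartite graph comes with its classes $A$
and~$B$. For a vertex set $S$ of a graph $H$, we let $N_H(S)$ be the set of
vertices outside $S$ with a neighbour in $S$, and we call $S$ {\it connected}
in $H$ if $H[S]$ is connected. The degree of a vertex $v$ in $H$ is $d_H(v)$.

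Suppose that we split $V(G)$ into two nonempty parts, split each part in turn,
and so on until only singletons remain. The sets that occur are the nodes of a
rooted binary tree. This tree is a branch decomposition of $G$, and each of its
cuts has the form $(X,\overline{X})$ for some node $X$.

\section{The Proof of Theorems~\ref{t-1} and~\ref{t-2}}\label{s-12}

We start with the counting lemma.

\begin{lemma}\label{l-count}
Let $H$ be a $(t,\Delta)$-graph and let $R,Z\subseteq V(H)$. Suppose that every
$z\in Z$ lies in a connected set that meets $R$ and contains no other vertex
of~$Z$. Then $|Z|\leq 2|R|+t(\Delta-2)$.
\end{lemma}

\begin{proof}
At most $|R\setminus Z|$ components of $H-Z$ meet $R$. Let $D$ be the union of
their vertex sets, so $H[D]$ has at least $|D|-|R\setminus Z|$ edges. Every
$z\in Z\setminus R$ is reached from $R$ by a path with no other vertex in $Z$,
and thus has a neighbour in~$D$. Counting the edges that leave $D$ gives
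\[
|Z\setminus R|\;\leq\;\sum_{v\in D}d_H(v)-2\bigl(|D|-|R\setminus Z|\bigr)
\;\leq\; t(\Delta-2)+2|R\setminus Z|.
\]
Adding $|Z\cap R|$ to both sides proves the lemma. \qed
\end{proof}

\noindent
Let $G=(A,B,E)$ be bipartite. As in~\cite{BV13,BBMP}, we {\it extend} an
ordering $<$ of $A$ to $V(G)$ by placing each $b\in B$ after its largest
neighbour and before the next vertex of $A$. Ties are broken arbitrarily, and
isolated vertices of $B$ come first. The following two properties are
immediate.
\begin{enumerate}
\item[(P1)] The larger end of every edge lies in $B$.
\item[(P2)] If $a<b$ for $a\in A$ and $b\in B$, then $b$ has a neighbour
$a'\geq a$.
\end{enumerate}
The earlier proofs take the ordering of $A$ from a support. We take any
ordering, and use a binary version of its elimination tree, a standard notion
from sparse matrix computations~\cite{Liu90}.

\begin{proof}[of Theorem~\ref{t-main}]
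Order $A$ arbitrarily and extend the ordering to $V(G)$. Starting from $V(G)$,
split every set $Y$ with $|Y|\geq 2$ by the following rule:
\begin{quote}
{\it If $G[Y]$ is disconnected, split off one of its components. Otherwise,
split off the largest vertex of $Y$.}
\end{quote}
There are $n-1$ splits, and each takes $O(n+m)$ time. Let $T$ be the resulting
branch decomposition.

\medskip\noindent
{\it Claim. Let $X$ be a node of $T$ with $|X|\geq 2$. Then every $v\in N_G(X)$
is the largest vertex of an ancestor $Y_v$ of $X$ that is connected in $G$. In
particular, $N_G(X)\subseteq B$.}

\medskip\noindent
Let $Y_v$ be the smallest ancestor of $X$ that contains $v$. Its split
separates $v$ from $X$, and thus separates the two ends of an edge. So $G[Y_v]$
is connected and its largest vertex is split off. This vertex is $v$, because
$|X|\geq 2$. Hence $v$ is larger than its neighbours in $X$, and $v\in B$
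by~(P1). This proves the claim.

\medskip\noindent
Now let a $(t,\Delta)$-graph $H$ be a support of $G$, and put
$k=2+t(\Delta-2)$. Let $X$ be a node of $T$, and let $a_1b_1,\ldots,a_pb_p$ be
an induced matching in $G[X,\overline{X}]$ with $a_1,\ldots,a_p\in X$. We must
show that $p\leq 3k$, so we may assume that $p\geq 2$. The sets
$Y_{b_1},\ldots,Y_{b_p}$ of the claim are nested. Let $C$ be the smallest of
them and let $S=C\cap A$. By the claim, $b_i\in B$ and $a_i\in S$ for
every~$i$, and every $b_i$ is larger than $s=\max S$.

The set $S$ is connected in $H$. Indeed, the claim applied to $C$ shows that
$N_G(b)\subseteq S$ for all $b\in C\cap B$. Any two vertices of $S$ are joined
by a path in $G[C]$, and each step $a,b,a'$ of this path can be replaced by a
path of $H$ within $N_G(b)$. Hence $S\cup\{z\}$ is connected for each
$z\in N_H(S)$, and Lemma~\ref{l-count} with $R=\{s\}$ and $Z=N_H(S)$ gives
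$|N_H(S)|\leq k$.

By (P2), each $N_G(b_i)$ contains $s$ or a vertex outside $S$. In the second
case it meets $N_H(S)$, as it is connected in $H$ and contains $a_i\in S$.
Moreover, $N_G(b_i)$ contains no $a_j$ with $j\neq i$, since the matching is
induced. So Lemma~\ref{l-count} applies with $R=\{s\}\cup N_H(S)$ and
$Z=\{a_1,\ldots,a_p\}$, and gives $p\leq 2(k+1)+t(\Delta-2)=3k$. \qed
\end{proof}

\noindent
{\bf Theorems~\ref{t-1} and~\ref{t-2} (restated).}
{\it Circular convex graphs have bounded and quickly computable mim-width, and
so do $(t,\Delta)$-tree convex graphs for all fixed integers $t\geq 1$ and
$\Delta\geq 3$.}

\begin{proof}
Cycles are $(0,2)$-graphs and $(t,\Delta)$-trees are $(t,\Delta)$-graphs, so
Theorem~\ref{t-main} applies. \qed
\end{proof}

\section{The Proof of Theorem~\ref{t-3}}\label{s-3}

As in~\cite{BBMP}, we use the idea of Wang et al.~\cite{WCLT14} of adding
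vertices adjacent to all of $B$. We add them to a subdivided complete graph
instead of a grid. The standard balanced-cut argument (see, e.g.,
\cite{KKST17}) then gives the lower bound at once.

\begin{theorem}\label{t-sim}
Every tree $H$ with $\ell\geq 3$ leaves is a support of a bipartite graph of
sim-width at least $\ell/3$.
\end{theorem}

\begin{proof}
Let $A=V(H)$ and let $L$ be the set of leaves of $H$. For each pair of distinct
$x,y\in L$, let $B$ contain a vertex $b_{xy}$ with neighbourhood
$(A\setminus L)\cup\{x,y\}$. Then $H$ is a support of the resulting graph $G$.

Every branch decomposition $T$ of $G$ has a cut $(X,\overline{X})$ with at
least $\ell/3$ vertices of $L$ on each side. Otherwise, direct each edge of $T$
away from the side with fewer than $\ell/3$ of them, and take a node with no
outgoing edge. If it is a leaf, then $\ell<1+\ell/3$. If not, then its at most
three branches together contain fewer than $\ell$ vertices of $L$. Both are
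impossible.

Let $p=\lceil \ell/3\rceil$, and choose distinct $x_1,\ldots,x_p\in L\cap X$
and $y_1,\ldots,y_p\in L\setminus X$. The $p$ paths $x_i,b_{x_iy_i},y_i$ are
disjoint, and no edge of $G$ joins two of them. Each contains an edge between
$X$ and $\overline{X}$, and these $p$ edges form an induced matching
in~$G$. \qed
\end{proof}

\noindent
{\bf Theorem~\ref{t-3} (restated).}
{\it Mim-width is unbounded both on star convex graphs and on comb convex
graphs.}

\begin{proof}
Stars and combs can have arbitrarily many leaves. By Theorem~\ref{t-sim}, both
classes have unbounded sim-width, and hence unbounded mim-width. \qed
\end{proof}

\noindent
A tree with at most $\ell$ leaves, where $\ell\geq 2$, is an
$(\ell,\ell)$-tree. So Theorems~\ref{t-main} and~\ref{t-sim} give the dichotomy
of~\cite{BBMP} for arbitrary families of trees.

\begin{corollary}
For a family of trees ${\cal H}$, the ${\cal H}$-convex graphs have bounded
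mim-width if and only if the trees in ${\cal H}$ have a bounded number of
leaves.
\end{corollary}

\section{A Refined Parameter Analysis}\label{s-refined}

We now recover the sharper forms of Theorems~\ref{t-1} and~\ref{t-2} given
in~\cite{BBMP}. For this we do order $A$ with the help of a connected support
$H$. Fix a vertex $r$ of $H$, order $A$ by non-increasing distance from $r$ in
$H$, and extend the ordering to $V(G)$ as in Section~\ref{s-12}. We call the
result an {\it $r$-ordering}. Ordering by distance from a root is the idea used
by Fomin, Golovach and Raymond~\cite{FGR20} for intersection graphs.

\subsection{Linear Mim-Width}

\begin{theorem}\label{t-lin}
If a $(t,\Delta)$-graph $H$ is a support of $G$, then $G$ has a linear branch
decomposition of mim-width at most $2+t(\Delta-2)$, which can be computed from
$G$ and $H$ in polynomial time.
\end{theorem}

\begin{proof}
Take an $r$-ordering for any $r$, and always split off the largest vertex. This
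gives a linear branch decomposition whose nodes are singletons and initial
segments. Only an initial segment $X$ needs attention. Let
$a_1b_1,\ldots,a_pb_p$ be an induced matching in $G[X,\overline{X}]$ with
$a_1,\ldots,a_p\in X$, so each $b_i$ is in $B$ by~(P1). Add to $N_G(b_i)$ the
vertices of a shortest path in $H$ from $\max N_G(b_i)$ to~$r$. The new
vertices are larger than $b_i$, so they lie outside $X$. We obtain a connected
set that contains $r$ and $a_i$, but no $a_j$ with $j\neq i$. Now apply
Lemma~\ref{l-count} with $R=\{r\}$ and $Z=\{a_1,\ldots,a_p\}$. \qed
\end{proof}

\subsection{Thinness}

A {\it $k$-thin representation} of $G$ consists of an ordering of $V(G)$ and a
partition of $V(G)$ into at most $k$ classes, such that $xz\in E$ implies
$yz\in E$ whenever $x<y<z$ and $x,y$ share a class. The {\it thinness} of $G$
is the least $k$ for which there is such a representation. None of our
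mim-width bounds depends on the next result. We include it for completeness,
with a condensed form of the argument in~\cite{BBMP}.

\begin{theorem}[\cite{BBMP}]\label{t-thin}
If a $(t,\Delta)$-tree $H$ is a support of $G$, then $G$ has a
$(2+t(\Delta-2))$-thin representation, which can be computed from $G$ and $H$
in polynomial time.
\end{theorem}

\begin{proof}
Root $H$ at a leaf $r$ (or at its only vertex) and take an $r$-ordering. By
summing degrees, $H$ has at most $2+t(\Delta-2)$ leaves, so at most
$1+t(\Delta-2)$ vertices are childless. Assign to each $a\in A$ a childless
descendant, possibly $a$ itself. Let vertices with the same assigned descendant
form a class, and let $B$ be one further class.

Suppose that $x<y<z$, that $x$ and $y$ share a class, and that $xz\in E$. Then
$x\in A$ and $z\in B$ by~(P1), and $y$ is an ancestor of $x$. If
$y\notin N_G(z)$, then the connected set $N_G(z)$ consists of proper
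descendants of $y$. These are all smaller than $y$, contradicting~(P2). \qed
\end{proof}

\subsection{Computing the Refined Layouts}

Buchin et al.~\cite{BKM11} show that each of the following can be found in
polynomial time if it exists: a cycle support, and a tree support in which
every $a\in A$ has degree at most a prescribed number $d_a$. For fixed $t$, we
can then find a $(t,\Delta)$-tree support as in~\cite{BBMP}: for each set of at
most $t$ vertices of $A$, try $d_a=\Delta$ on this set and $d_a=2$ elsewhere.
Theorems~\ref{t-lin} and~\ref{t-thin} now give the following.

\begin{corollary}[\cite{BBMP}]
Fix $t\geq 1$ and $\Delta\geq 3$. In polynomial time we can compute a linear
branch decomposition of mim-width at most $2$ for a circular convex graph. For
a $(t,\Delta)$-tree convex graph, we can compute in polynomial time both a
linear branch decomposition of mim-width at most $2+t(\Delta-2)$ and a
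$(2+t(\Delta-2))$-thin representation.
\end{corollary}

\section{Final Remarks}\label{s-final}

We have shown that the supports of generalized convex graphs are needed only to
analyse a decomposition of bounded mim-width, and not to find one. Our bounds
have the right order of growth. For $t\geq 1$ and $\Delta\geq 3$, some
$(t,\Delta)$-tree has exactly $2+t(\Delta-2)$ leaves, so by
Theorem~\ref{t-sim} the bound of Theorem~\ref{t-lin} is optimal up to a factor
of~$3$, even for sim-width.

The proofs of Theorems~\ref{t-main} and~\ref{t-lin} use $t(\Delta-2)$ only as
an upper bound on $\sum_v\max\{d_H(v)-2,0\}$. If $H$ is a subdivision of a
connected graph $F$ with at least one edge, then this sum is at most
$2|E(F)|-2$. In the setting of Jaffke, Kwon and Telle~\cite{JKT21} we thus
obtain linear mim-width at most $2|E(F)|$ for undirected graphs, and the
algorithm of Theorem~\ref{t-main} achieves mim-width at most $6|E(F)|$ without
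knowing $F$ or~$H$.

We end with an open problem. For fixed $t$ and $\Delta$, can a {\it linear}
branch decomposition of bounded mim-width be found in polynomial time for every
graph that has a $(t,\Delta)$-graph as a support, when no support is given?

\end{document}
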